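# $\mathrm{FI}_{\mathcal W}$–modules and constraints on modular representations of the classical Weyl groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson proved that the characters of a finitely generated $\mathrm{FI}_{\mathcal W}$–module $V$ in characteristic zero are eventually polynomial in the signed cycle counts. In characteristic $p$ a character no longer determines a representation. We prove that over every field, in types A, B/C and D, the isomorphism types themselves are piecewise polynomial. For a finite group $G$, only finitely many indecomposable modules occur in the pullbacks of the $V_n$ along homomorphisms $G\to\mathcal W_n$. Their multiplicities are polynomials in the orbit counts on each of finitely many explicit chambers. This holds for $n\ge g+r$, where $g<r$ bound the degrees of the generators and relations, and this range is optimal in every type over every field. We deduce polynomial formulas for Brauer characters and for Jordan forms. The main tool is an equivariant splitting theorem whose hypothesis we show to be necessary as well as sufficient.

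**Contents.** 1. Introduction. 2. Background. 3. The splitting theorem. 4. The polynomials. 5. Some applications.

## 1 Introduction

Let $\mathcal W_n$ be the symmetric group $S_n$, the signed permutation group $B_n$, or its even-signed subgroup $D_n$. An $\mathrm{FI}_{\mathcal W}$–module $V$ is a sequence of $\mathcal W_n$–representations $V_n$ with compatible maps between them. Extending work of Church–Ellenberg–Farb [CEF], Wilson [Wil15] proved that if $V$ is finitely generated in characteristic zero, then for large $n$ the character of $V_n$ is a fixed polynomial in the numbers $X_i$ and $Y_i$ of positive and negative $i$–cycles. This polynomial determines the restriction of $V_n$ to every subgroup up to isomorphism.

In characteristic $p$, Wilson proved that $\dim V_n$ is eventually polynomial. Later work supplied a stable range and, in type A, Brauer characters (Section 1.4). These invariants see only composition factors. They cannot tell, for instance, whether an element of order $p$ acts trivially or freely. In this paper we prove polynomiality for isomorphism types.

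Throughout, $k$ is a field of characteristic $p\geq 0$. For integers $0\le g<r$, we say $V$ is *presented in degrees $(g,r)$* if it has a finite presentation with generators in degree $\le g$ and relations in degree $\le r$. Every finitely generated module has such a presentation. For $d\geq0$, we say $V$ has *degree $\le d$* if $\dim V_n=O(n^d)$. One may always take $d=g$. The functions $X_O$ and the chambers below are defined in Section 1.1.

**Theorem 4.1 (Multiplicities of indecomposables are polynomial).** *Let $V$ be an $\mathrm{FI}_{\mathcal W}$–module over $k$, presented in degrees $(g,r)$ and of degree $\le d$. Let $G$ be a finite group. There are finitely many indecomposable $kG$–modules $N_1,\dots,N_s$, and for each $d$–chamber $\mathcal C$ there are polynomials $F_1^{\mathcal C},\dots,F_s^{\mathcal C}\in\mathbb Q[X_O]$ of total degree $\le d$, such that*
$$\rho^*V_n\;\cong\;\bigoplus_{j=1}^s N_j^{\oplus F_j^{\mathcal C}(\rho)}$$
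*for every $n\ge g+r$ and every homomorphism $\rho:G\to\mathcal W_n$ in $\mathcal C$.*

When $|G|$ is invertible in $k$ there is only one chamber. For cyclic $G$ we obtain Wilson's theorem over an arbitrary field.

**Theorem 4.2 (Character polynomials over any field).** *For $V$ as above, there is a unique character polynomial equal to the (Brauer) character of $V_n$ for all $n\ge g+r$. It has degree $\le d$, where $\deg X_i=\deg Y_i=i$.*

When $p>0$, the variables here are those counting signed cycles of order prime to $p$. Theorem 4.4 shows that the range $n\ge g+r$ is optimal for every pair $(g,r)$, every type, and every field.

### 1.1 Orbit-counting functions and chambers

Put $\Gamma=1$ in type A, and $\Gamma=\{\pm1\}$ in types B/C and D. A *signed set* is a finite free $\Gamma$–set $S$. Its $\Gamma$–orbits are its *letters*, and $|S|$ is the number of letters. Subsets and maps always respect $\Gamma$.

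A *signed $G$–set* is a signed set with a commuting $G$–action. It is a *$G$–orbit* if $G$ is transitive on its letters. There are finitely many orbits $O$ up to isomorphism, and $X_O(S)$ denotes the number of orbits of $S$ isomorphic to $O$. A homomorphism $\rho:G\to\mathcal W_n$ defines a signed $G$–set with $n$ letters. For cyclic $G$, the functions $X_O$ are the cycle counts $X_i$ and $Y_i$.

**Definition 1.1 (Stability; chambers).** A signed $G$–set $T$ is *$d$–stable over* a signed $G$–set $S$ if the following holds. For every nontrivial $p$–subgroup $Q\le G$ and every $Q$–orbit $O\subseteq T$ with $|O|\le d$, the set $S$ contains at least
$$2\lfloor d/|O|\rfloor-1$$
$Q$–orbits isomorphic to $O$. When $p=0$ the condition is empty.

Two signed $G$–sets lie in the same *$d$–chamber* if the same $G$–orbits are $d$–stable over both, and every other $G$–orbit occurs equally often in both.

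A $G$–orbit that occurs at least $2d-1$ times in $S$ is $d$–stable over $S$. Hence there are finitely many chambers.

**Example 1.2 (Chambers are needed).** Let $V_n\subseteq k^n$ be the space of vectors with coordinate sum zero, so that $d=1$. Let $\sigma\in S_n$ have order $p$. If $\sigma$ has a fixed point, it acts on $V_n$ with $X_1-1$ Jordan blocks of size $1$ and $X_p$ blocks of size $p$. Otherwise it acts with one block of size $p-1$ and $X_p-1$ blocks of size $p$.

Theorem 4.3 gives formulas of this kind for every finitely generated $V$ and for elements of arbitrary order.

### 1.2 The splitting theorem

If $V$ is an $\mathrm{FI}_{\mathcal W}\sharp$–module, its value on $S\sqcup T$ is a direct sum of pieces indexed by the subsets of $T$. For a general module and large $S$, these pieces are only the quotients of a filtration. Theorem 3.1 shows that the filtration splits $G$–equivariantly when $T$ is $d$–stable over $S$. For $|S|\ge 2d-1$, it also shows that $d$–stability is necessary if the splitting is to hold for all modules of degree $\le d$ with coefficients in $kG$.

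### 1.3 Some applications

In Section 5 we apply the results to Specht modules with a long first row and to diagonal coinvariant algebras. For example, fix a partition $\lambda$ and a finite group $G$. Only finitely many indecomposable modules occur in the pullbacks of the Specht modules $S^{\lambda[n]}$ along all homomorphisms $G\to S_n$, even when $kG$ has wild representation type.

### 1.4 Relationship to earlier work

**Dimensions and characters.** Eventual polynomiality of dimension over any field is due to Church–Ellenberg–Farb–Nagpal [CEFN] in type A. Building on Church–Ellenberg [CE], Ramos [Ram] obtained the range $n\ge g+r$ for dimensions in a setting that includes types A and B/C. Casto [Cas] extended character polynomials in characteristic zero to other wreath products. In type A, Harman [Har16] proved that Brauer characters are eventually polynomial, and Bahran [Bah] gave sharp ranges. Thus Theorem 4.2 is known in type A, and in the other types it is a modest extension of these works. Our main new results are Theorems 3.1, 4.1 and 4.3.

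**Isomorphism types.** Patzt–Wiltshire-Gordon [PW] and Bahran [Bah] describe the values of an FI–module as modules over the coefficient ring, forgetting the action on the letters. The constant $2d-1$ already appears in their work. Harman [Har15] proved that the decomposition of $V_n$ under the whole group $S_n$ is eventually periodic. We instead fix a group and vary its action. Our finiteness statement is analogous to the theorem of Karagueuzian–Symonds [KS] on polynomial rings.

**Methods.** We use Nagpal's shift theorem [Nag] and the local cohomology theory of Li–Ramos [LR], with the bounds of Church–Miller–Nagpal–Reinhold [CMNR]. We combine these with a standard complex from Dress's induction theory [Dre].

## 2 Background

### 2.1 $\mathrm{FI}_{\mathcal W}$–modules

The category $\mathrm{FI}_{BC}$ has objects $\mathbf n=\{\pm1,\dots,\pm n\}$, and its morphisms are the injections commuting with negation. The sign-preserving morphisms form $\mathrm{FI}_A\simeq\mathrm{FI}$. The subcategory $\mathrm{FI}_D$ omits only the automorphisms that reverse an odd number of signs. An $\mathrm{FI}_{\mathcal W}$–module is a functor from one of these categories to $k$–vector spaces. The free modules are $M_{\mathcal W}(\mathbf m)=k[\mathrm{Hom}(\mathbf m,-)]$.

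Submodules of finitely generated modules are finitely generated [CEFN, Wil14]. All modules below are finitely generated.

In types A and B/C the category is equivalent to the category $\mathrm{FI}_\Gamma$ of signed sets and injections. An *$\mathrm{FI}_\Gamma$–module over $kG$* is a functor $V$ from $\mathrm{FI}_\Gamma$ to $kG$–modules. If $S$ is a signed $G$–set, then $G$ acts on $V(S)$ diagonally. A module over $k$ is regarded as a module over $kG$ with trivial action on the coefficients.

### 2.2 Semi-induced modules and local cohomology

An FI–module is *induced* if it has the form $I\mapsto\bigoplus_{J\subseteq I}U(J)$, where $U$ is a functor on finite sets and bijections. It is *semi-induced* if it has a finite filtration with induced quotients. The *shift* of an FI–module $W$ is $\Sigma^nW(I)=W([n]\sqcup I)$.

Let $H^0_{\mathfrak m}(W)$ be the torsion submodule of $W$, and let $H^i_{\mathfrak m}$ be the right derived functors of $H^0_{\mathfrak m}$. The *local degree* $h(W)$ is the largest $n$ for which some $H^i_{\mathfrak m}(W)_n$ is nonzero, or $-1$ if there is none. We use the following known results.

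**Theorem 2.1** ([CMNR, §§2.4–2.5, especially Proposition 2.9 and Theorem 2.10]; see also [CE, LR, Nag, Ram]). *Let $W$ be an FI–module of degree $\le d$.*

(a) *$\Sigma^nW$ is semi-induced if and only if $n>h(W)$. In that case it is generated in degree $\le d$.*

(b) *$H^i_{\mathfrak m}(W)=0$ for $i>d+1$, and $H^i_{\mathfrak m}(W)_n=0$ for $i\ge2$ and $n\ge 2d-1$.*

(c) *If $W$ is generated in degree $\le g$, then $H^i_{\mathfrak m}(W)_n=0$ for $i\ge1$ and $n\ge 2g$.*

(d) *If $W$ is the cokernel of a map $M_1\to M_0$ of induced modules generated in degrees $\le r$ and $\le g$ respectively, with $g<r$, then $h(W)<g+r$.*

The long exact sequences give the following consequence:
$$W=\ker(W'\to W''),\quad n>h(W'),\,h(W'')\quad\Longrightarrow\quad H^0_{\mathfrak m}(W)_n=H^1_{\mathfrak m}(W)_n=0.\tag{2.1}$$

Write $H_0(W)(J)$ for the quotient of $W(J)$ by the images of all $W(J')$ with $J'\subsetneq J$. The next lemma is standard.

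**Lemma 2.2 (Semi-induced modules).**

(a) *$W$ is semi-induced if and only if $\dim W(I)=\sum_{J\subseteq I}\dim H_0(W)(J)$ for all $I$.*

(b) *If $W$ is semi-induced and generated in degree $\le d$, and $|I|=d+1$, then the alternating-sum complex on the subsets $J\subseteq I$,*
$$0\to W(\varnothing)\to\bigoplus_{|J|=1}W(J)\to\bigoplus_{|J|=2}W(J)\to\cdots\to W(I)\to0,$$
*is exact.*

*Proof of Lemma 2.2.* For an induced module and any $I$, this *cube complex* is the sum over $J\subseteq I$ of $U(J)$ tensored with the complex of the interval $[J,I]$. Its only homology is therefore $H_0(W)(I)$, at the right end. By long exact sequences the same holds for semi-induced modules, and $\dim H_0$ is additive along their filtrations. This proves (b) and one direction of (a).

Conversely, let $W_{\le j}$ be the submodule generated in degree $\le j$. Then $W_{\le j}/W_{\le j-1}$ is a quotient of the module induced from $H_0(W)_j$. The equality in (a) forces all these quotient maps to be isomorphisms. ∎

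### 2.3 Derivatives

For an $\mathrm{FI}_\Gamma$–module $V$, let $h(V)$ be the local degree of its restriction to $\mathrm{FI}_A$. The module $M_{BC}(\mathbf m)$ restricts to $M_A(\mathbf m)^{\oplus 2^m}$. So $h(V)<g+r$ whenever $V$ is presented in degrees $(g,r)$.

For a signed set $R$, define the $\mathrm{FI}_\Gamma$–module $\Delta^RV$ by
$$\Delta^RV(S)=V(S\sqcup R)\Big/\sum_{R'\subsetneq R}\operatorname{im}V(S\sqcup R').$$
If $V$ is a module over $kG$ and $R$ is a signed $G$–set, then $\Delta^RV$ is a module over $kG$. As an FI–module, $\Delta^RV$ is obtained from $V$ by iterating $W\mapsto\operatorname{coker}(W\to\Sigma W)$. This operation commutes with shifts and preserves semi-induced modules [CMNR, §§2.3–2.4]. Hence $h(\Delta^RV)\le h(V)$, and $\Delta^RV$ has degree $\le d$ if $V$ does.

**Lemma 2.3 (Linear splitting).** *Let $V$ have degree $\le d$, and let $|S|>h(V)$. Then $\Delta^RV(S)=0$ for $|R|>d$. For any signed set $T$ and any linear sections $s_R:\Delta^RV(S)\to V(S\sqcup R)$, indexed by $R\subseteq T$, the resulting map*
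$$\bigoplus_{R\subseteq T}\Delta^RV(S)\longrightarrow V(S\sqcup T)$$
*is bijective.*

*Proof of Lemma 2.3.* The map is onto by induction on $|T|$. The FI–module $W=\Sigma^{|S|}V$ is semi-induced and generated in degree $\le d$, and $H_0(W)_{|R|}\cong\Delta^RV(S)$. This gives the vanishing statement. The two sides have equal dimension by Lemma 2.2(a). ∎

### 2.4 From type D to type B/C

**Lemma 2.4 (Comparison).** *Let $V$ be an $\mathrm{FI}_D$–module presented in degrees $(g,r)$. There is an $\mathrm{FI}_{BC}$–module $\widetilde V$ presented in degrees $(g,r)$ with $V_n\cong\mathrm{Res}^{B_n}_{D_n}\widetilde V_n$ for all $n\ge g+r$.*

*Proof of Lemma 2.4.* A presentation of $V$ is a matrix of linear combinations of $\mathrm{FI}_D$ morphisms. Let $\widetilde V$ be the $\mathrm{FI}_{BC}$–module presented by the same matrix. Since $M_D(\mathbf m)_n=M_{BC}(\mathbf m)_n$ for $n>m$, the two modules agree for $n>r$. This suffices when $g\ge1$. When $g=0$, both $V_n$ and $\widetilde V_n$ are the span of the generators modulo the relations of degree $\le n$, with trivial action. ∎

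**Remark 2.5.** The comparison theorem quoted in [Wil15] asserts this for all $n>g$, but the relation degree is needed. Take the quotient of the $\mathrm{FI}_D$–module $\mathbb Q^n$ of signed permutation matrices by the submodule generated by $e_1+e_2\in\mathbb Q^2$. It is generated in degree $1$. In degree $2$ it is a line on which the two reflections of $D_2$ act by opposite signs, although they are conjugate in $B_2$.

## 3 The splitting theorem

**Theorem 3.1 (Equivariant splitting).** *Let $G$ be a finite group, let $S$ and $T$ be signed $G$–sets, and let $d\ge0$.*

(a) *Suppose $T$ is $d$–stable over $S$. Then for every $\mathrm{FI}_\Gamma$–module $V$ over $kG$ of degree $\le d$ with $h(V)<|S|$, there is an isomorphism of $kG$–modules*
$$V(S\sqcup T)\;\cong\;\bigoplus_{R\subseteq T,\ |R|\le d}\Delta^RV(S),\tag{3.1}$$
*where $G$ permutes the summands as it permutes the subsets $R$.*

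(b) *Conversely, if $|S|\ge2d-1$ and (3.1) holds for every such $V$, then $T$ is $d$–stable over $S$.*

### 3.1 Stability is sufficient

**Proposition 3.2 (Equivariant sections).** *Under the hypotheses of Theorem 3.1(a), the surjection $V(S\sqcup T)\to\Delta^TV(S)$ has a $G$–equivariant section.*

Theorem 3.1(a) follows from this. Choose one subset $R\subseteq T$ from each $G$–orbit of subsets, and apply the proposition to $R$ and its stabilizer $G_R$. Transport the sections by $G$, and apply Lemma 2.3.

*Proof of Proposition 3.2.* We induct on $|G|$. The case $G=1$ is clear. A section equivariant for a Sylow $p$–subgroup can be averaged to a $G$–equivariant one; when $p=0$ we average from the trivial subgroup. So assume that $G$ is a nontrivial $p$–group and that the proposition holds for its proper subgroups. There are five steps.

**Step 1: Reduction to one orbit.** If $T=T'\sqcup O$ with $O$ an orbit, the surjection factors as
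$$V(S\sqcup T'\sqcup O)\to(\Delta^OV)(S\sqcup T')\to\Delta^{T'}(\Delta^OV)(S)=\Delta^TV(S).$$
The one-orbit case splits the first map, because $O$ is $d$–stable over $S\sqcup T'$. Induction on the number of orbits, applied to $\Delta^OV$, splits the second.

So let $T=O$ be an orbit. We may assume $|O|\le d$, since otherwise $\Delta^OV(S)=0$. Put
$$a=\lfloor d/|O|\rfloor,\qquad m=2a-1.$$
By stability with $Q=G$, we can write $S=S_0\sqcup(O\times[m])$. Define an FI–module over $kG$ by
$$U(I)=V\big(S_0\sqcup(O\times I)\big),\qquad\text{so that}\qquad \Sigma^mU(I)=V\big(S\sqcup(O\times I)\big).$$
It has degree $\le d$. It is finitely generated, because a set of $j$ letters meets at most $j$ copies of $O$. Note that $O\times I$ is $d$–stable over $S$ for every $I$.

**Step 2: For $K<G$ proper and $N$ a finite-dimensional $kK$–module, $h(\mathrm{Hom}_K(N,U))<m$.** By induction we can choose sections $s_R$, for $R\subseteq O\times I$, that are compatible with the action of $K$. For $J\subseteq I$, let $U_J$ be the sum of the images of those $s_R$ for which $R$ projects onto $J$. This is a $kK$–module.

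By Lemma 2.3, for each $I'\subseteq I$ the module $\Sigma^mU(I')$ maps isomorphically onto $\bigoplus_{J\subseteq I'}U_J$. So the FI–module $W=\mathrm{Hom}_K(N,\Sigma^mU)$ satisfies
$$W(I')\cong\bigoplus_{J\subseteq I'}\mathrm{Hom}_K(N,U_J),\qquad H_0(W)(J)\cong\mathrm{Hom}_K(N,U_J).$$
It is semi-induced by Lemma 2.2(a), and the claim follows from Theorem 2.1(a). Taking $K=1$ and $N=k$ gives $h(U)<m$.

**Step 3: Removing the non-invariant subsets.** If $R\subseteq O\times I$ is not $G$–invariant, its stabilizer is proper. By induction we can choose sections $s_R$ for all such $R$, compatibly with the action of $G$. Let $P_I$ be the sum of their images. By Lemma 2.3, $P_I$ is a direct sum of $kG$–modules induced from proper subgroups, and it meets $V(S)$ trivially.

For any proper $K$, induction also provides $K$–equivariant sections for the nonempty invariant subsets. By Lemma 2.3, $V(S)\oplus P_I$ is therefore a direct summand of $\Sigma^mU(I)$ over $kK$.

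A $G$–map into $\mathrm{Ind}_K^GM$ is the same thing as a $K$–map into $M$. So the projection $V(S)\oplus P_I\to P_I$ extends, summand by summand, to a $G$–map $\Sigma^mU(I)\to P_I$. Call its kernel $E_I$. The invariant subsets of $O\times I$ are the sets $O\times J$, and they contribute zero when $|J|>a$. We obtain a decomposition of $kG$–modules
$$\Sigma^mU(I)=P_I\oplus E_I,\qquad V(S)\subseteq E_I,\qquad \dim E_I=\sum_{j=0}^{a}\binom{|I|}{j}\dim\Delta^{O\times[j]}V(S).\tag{3.2}$$

**Step 4: For every finite-dimensional $kG$–module $N$, $h(\mathrm{Hom}_G(N,U))<m$.** Let $\Omega$ be the disjoint union of the sets $G/K$ over all proper subgroups $K$. Let $L$ be the complex with $L_j=k[\Omega^j]$ for $j\ge0$, whose differential is the alternating sum of the deletions of a coordinate. In particular $L_0=k$. Consider the complex of FI–modules
$$C_j=\mathrm{Hom}_G(N,L_j\otimes U),$$
with cycles $Z_j$, boundaries $B_j$ and homology $\mathcal H_j$. All of these have degree $\le d$, and $Z_0=C_0=\mathrm{Hom}_G(N,U)$. We need two properties of this complex.

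(i) *For $j\ge1$, $h(C_j)<m$.* Every point of $\Omega^j$ has a proper stabilizer. So $C_j$ is a direct sum of modules $\mathrm{Hom}_K(N,U)$ with $K$ proper, and Step 2 applies.

(ii) *Every $\mathcal H_j$ has degree $\le a$.* A proper subgroup $K$ fixes a point of $\Omega$, and inserting that point as first coordinate contracts $L$ over $kK$. Hence $L\otimes\mathrm{Ind}_K^GM\cong\mathrm{Ind}_K^G(L\otimes M)$ is contractible over $kG$, and so is $L\otimes P_I$. Thus $\Sigma^m\mathcal H_j(I)$ is a subquotient of $\mathrm{Hom}_G(N,L_j\otimes E_I)$. Now apply (3.2).

For the rest of this step, evaluate all local cohomology modules in a fixed degree $n\ge m=2a-1$. Let $i\ge2$. By (ii) and Theorem 2.1(b), $H^i_{\mathfrak m}(\mathcal H_j)_n=0$. Together with (i), the sequences
$$0\to Z_{j+1}\to C_{j+1}\to B_j\to0,\qquad 0\to B_j\to Z_j\to\mathcal H_j\to0$$
give
$$H^{i+1}_{\mathfrak m}(Z_{j+1})_n\cong H^i_{\mathfrak m}(B_j)_n\twoheadrightarrow H^i_{\mathfrak m}(Z_j)_n.$$
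So $H^i_{\mathfrak m}(C_0)_n$ is a quotient of $H^{i+j}_{\mathfrak m}(Z_j)_n$ for every $j$. The latter vanishes once $i+j>d+1$.

It remains to treat $i=0$ and $i=1$. A finite free presentation of $N$ exhibits $C_0$ as the kernel of a map between finite sums of copies of $U$. Since $h(U)<m$, (2.1) applies.

**Step 5: The section.** By Step 4 and Theorem 2.1(a), each $\mathrm{Hom}_G(N,\Sigma^mU)$ is semi-induced and generated in degree $\le d$. By Lemma 2.2(b), the cube complex of $\Sigma^mU$ on $d+1$ elements is exact after applying $\mathrm{Hom}_G(N,-)$, for every $N$. Taking $N$ to be each module of cycles shows that this complex is split exact over $kG$.

Its first map $V(S)\to V(S\sqcup O)^{\oplus(d+1)}$ is therefore split injective. That map factors through $V(S)\to V(S\sqcup O)$, which is then split injective too.

Finally, take $I$ to be a point in (3.2). The kernel of $V(S\sqcup O)\to\Delta^OV(S)$ is $V(S)\oplus P_I$. We have just shown that $V(S)$ has a $G$–invariant complement in $E_I$, and this complement maps isomorphically onto $\Delta^OV(S)$. ∎

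### 3.2 Stability is necessary

For $0\le g<r$, restriction of injections defines a map of free FI–modules
$$\varphi_{g,r}:k[\mathrm{Inj}([r],-)]\longrightarrow\bigoplus_{J\subseteq[r],\ |J|=g}k[\mathrm{Inj}(J,-)].$$

**Lemma 3.3 (Late torsion).** *Over any field, $\operatorname{coker}\varphi_{g,r}$ has a nonzero element in degree $g+r-1$ whose image in degree $g+r$ is zero.*

*Proof of Lemma 3.3.* Put $n=g+r-1\ge2g$, and write injections as tensors of basis vectors. In the summand $J=[g]$ take
$$x=(e_1-e_2)\otimes\cdots\otimes(e_{2g-1}-e_{2g}).$$
In degree $g+r$ this is the image of $x\otimes e_{2g+1}\otimes\cdots\otimes e_{g+r}$, since every other $J$ omits an element of $[g]$.

To see that $x$ is not in the image in degree $n$, we may enlarge $k$ and choose distinct $t_1,\dots,t_n\in k$. Let $f(z)=\prod_i(z-t_i)$. The divided difference
$$D(z_1,\dots,z_r)=\sum_{i=1}^r\frac{f(z_i)}{\prod_{j\ne i}(z_i-z_j)}$$
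is a polynomial whose top homogeneous part is the complete symmetric polynomial of degree $n-r+1=g$. Distribute its monomials to write $D=\sum_{|J|=g}D_J$, where $D_J$ involves only the variables indexed by $J$.

Define a linear functional by sending $w\in\mathrm{Inj}(J,[n])$ to the value of $D_J$ at $z_j=t_{w(j)}$. It kills the image of $\varphi_{g,r}$, because $f(t_i)=0$ for all $i$. Only the monomial $z_1\cdots z_g$ contributes to its value on $x$, which is $\prod_{i=1}^g(t_{2i-1}-t_{2i})\ne0$. ∎

Now let $Q$ be a $p$–group and $O$ a $Q$–orbit. Restriction defines a map of $\mathrm{FI}_\Gamma$–modules over $kQ$,
$$\Phi:\ M_1=k[\mathrm{Inj}(O\times[r],-)]\longrightarrow M_0=\bigoplus_{|J|=g}k[\mathrm{Inj}(O\times J,-)],$$
where $Q$ acts on the coefficients through $O$. As FI–modules, $M_1$ and $M_0$ are induced and have degree $\le r|O|$.

**Lemma 3.4 (Late torsion in invariants).** *Suppose the signed $Q$–set $S$ has exactly $m=g+r-1$ orbits isomorphic to $O$. Then some $\tilde x\in M_0(S)^Q$ lies in $\Phi(M_1(S\sqcup O)^Q)$ but not in $\Phi(M_1(S)^Q)$.*

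*Proof of Lemma 3.4.* Identify the union of these orbits with $O\times[m]$. The $Q$–fixed basis elements of $k[\mathrm{Inj}(O\times J,S)]$ are the equivariant injections. Define
$$k[\mathrm{Inj}(J,[m])]\xrightarrow{\ \iota\ }k[\mathrm{Inj}(O\times J,S)]^Q\xrightarrow{\ \pi\ }k[\mathrm{Inj}(J,[m])]$$
as follows. Put $\iota(w)=\mathrm{id}_O\times w$. Let $\pi$ discard the non-fixed basis elements and send an equivariant injection to its induced map on orbits. Then $\pi\iota=\mathrm{id}$.

Both maps commute with restriction to subsets of $J$. For $\pi$, this is because the orbit sum of a non-fixed injection restricts either to a combination of non-fixed injections or to a fixed injection with multiplicity divisible by $p$. So $\tilde x=\iota(x)$ has the required properties, with $x$ as in Lemma 3.3. ∎

*Proof of Theorem 3.1(b).* Suppose stability fails at a $p$–subgroup $Q$ and a $Q$–orbit $O\subseteq T$. Then $S$ has $m\le2a-2$ orbits isomorphic to $O$, where $a=\lfloor d/|O|\rfloor$. Put $g=\lfloor m/2\rfloor$ and $r=m+1-g$, so that $g<r\le a$.

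Let $V=\ker\Phi$. It has degree $\le d$, and $h(V)<2d-1\le|S|$ by (2.1) and Theorem 2.1(b). Induced modules have no local cohomology, so $H^0_{\mathfrak m}(\operatorname{coker}\Phi)\cong H^2_{\mathfrak m}(V)$. This vanishes in degree $|S|$.

By Lemma 3.4, $\tilde x=\Phi(u')$ for some $u'\in M_1(S\sqcup T)^Q$. Thus $\tilde x$ is torsion in $\operatorname{coker}\Phi$, and so $\tilde x=\Phi(u)$ for some $u\in M_1(S)$. The element $u'-u\in V(S\sqcup T)$ is $Q$–invariant modulo $V(S)$. Its class has no invariant lift: if $u'-u+v$ were invariant with $v\in V(S)$, then $u-v\in M_1(S)^Q$ would map to $\tilde x$.

Now replace $V$ by $\mathrm{Ind}_Q^GV$, inducing the coefficients. This module over $kG$ has the same degree and local degree. It contains the original module as a summand over $kQ$, so it too has an invariant class that does not lift. Hence
$$\dim V(S\sqcup T)^Q<\dim V(S)^Q+\dim\big(V(S\sqcup T)/V(S)\big)^Q\le\dim\Big(\bigoplus_{R\subseteq T}\Delta^RV(S)\Big)^Q.$$
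For the second inequality, filter by the images of the $V(S\sqcup R)$ according to $|R|$, and identify the quotients by Lemma 2.3. Thus (3.1) fails. ∎

**Remark 3.5 (Trivial coefficients).** The counterexample can be taken over $k$, with no induction to $G$, if $Q$ acts trivially on $O$ or if $m\ge2$. The first case is clear.

In the second case $g\geq1$. Replace each $\mathrm{Inj}(O\times J,-)$ by its quotient under precomposition by $Q$, and let $\pi$ retain only the classes of equivariant injections. The one further point to check is that a fixed class $[f]$ is retained whenever its restriction to some nonempty $J$ is. Choose $f$ to be equivariant on $O\times J$. For $q\in Q$ we have $qf=fq'$ for some $q'\in Q$. Restricting to $O\times J$ shows that $q$ and $q'$ agree on $O$, so $f$ is equivariant. The rest of the proof is unchanged.

## 4 The polynomials

In Theorems 4.1–4.3, $V$ is an $\mathrm{FI}_{\mathcal W}$–module over $k$, presented in degrees $(g,r)$ and of degree $\le d$. By Lemma 2.4 it suffices to treat types A and B/C. In these types we prove the theorems in the range $n>h(V)$, which contains the range $n\ge g+r$.

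Let $|S|>h(V)$, and let $O_1,\dots,O_t$ be non-isomorphic $G$–orbits that are $d$–stable over $S$. For $y\in\mathbb N^t$ put $T(y)=\bigsqcup_iO_i\times[y_i]$. Grouping the summands of (3.1) according to the orbits that $R$ meets gives
$$V(S\sqcup T(y))\;\cong\bigoplus_{b_1+\dots+b_t\le d}A_b^{\oplus\binom{y_1}{b_1}\cdots\binom{y_t}{b_t}}.\tag{4.1}$$
Here $A_b$ is the sum of the $\Delta^RV(S)$ over those $R\subseteq T(b)$ that meet every orbit. It is a $kG$–module independent of $y$.

### 4.1 Multiplicities of indecomposable modules

**Theorem 4.1 (Multiplicities of indecomposables are polynomial).** *For a finite group $G$, only finitely many indecomposable modules occur as summands of the $\rho^*V_n$, where $\rho:G\to\mathcal W_n$. On each $d$–chamber, for $n\ge g+r$, the multiplicity of each is a polynomial of total degree $\le d$ in the functions $X_O$.*

*Proof of Theorem 4.1.* Fix a chamber, and let $O_1,\dots,O_t$ be the orbits that are $d$–stable over its members. Let $S$ be a member with $|S|>h(V)$. By (4.1) and the Krull–Schmidt theorem, the multiplicity of an indecomposable module $N$ in $V(S\sqcup T(y))$ is a polynomial $F_{N,S}$ of degree $\le d$ in $X_{O_1},\dots,X_{O_t}$. It is zero unless $N$ is a summand of one of the finitely many $A_b$.

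Let $S'$ be another such member. The remaining orbits occur equally often in $S$ and $S'$, so $F_{N,S}$ and $F_{N,S'}$ agree at all integer points with large coordinates. They are therefore equal, and $F_{N,S}$ gives the multiplicity of $N$ in $V(S')$.

There are finitely many chambers, and finitely many signed $G$–sets with at most $h(V)$ letters. The finiteness statement follows. ∎

### 4.2 Characters and Jordan forms

A signed permutation is a signed set with an action of the infinite cyclic group. We apply (4.1) to a finite cyclic quotient through which the action factors. The modules $A_b$ do not depend on the quotient chosen.

**Theorem 4.2 (Character polynomials over any field).** *The (Brauer) character of $V_n$ is given for all $n\ge g+r$ by a unique character polynomial. It has degree $\le d$, where $\deg X_i=\deg Y_i=i$.*

*Proof of Theorem 4.2.* We consider only signed permutations whose order is invertible in $k$, so the stability condition is empty. Fix one such permutation $S$ with $|S|>h(V)$, and take characters in (4.1).

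The only invariant subset of $T(b)$ meeting every cycle is $T(b)$ itself. The other summands of $A_b$ form modules induced from proper subgroups, whose characters vanish on the generator. So $A_b$ contributes only when $\sum_ib_i|O_i|\le d$. We obtain a character polynomial of degree $\le d$ that is valid on every such permutation containing the cycles of $S$.

The polynomials obtained from two choices of $S$ agree whenever all their variables are large, so they coincide. The same observation gives uniqueness. ∎

For $p>0$, define the *layer* of a signed cycle to be the $p$–adic valuation of its length, together with its sign if $p=2$. In the next theorem a polynomial has bounded degree but may have infinitely many monomials, as the total number of cycles $\sum_i(X_i+Y_i)$ does.

**Theorem 4.3 (Jordan forms are polynomial).** *Let $k$ be algebraically closed of characteristic $p>0$. Fix a signed permutation $\sigma_0$ and a finite set $\Lambda$ of layers. Consider the elements $\sigma\in\mathcal W_n$, with $n\ge g+r$, obtained from $\sigma_0$ by adding cycles from the layers in $\Lambda$, with at least $2d-1$ letters added in each of these layers.*

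*For each eigenvalue and each size, the number of Jordan blocks of $\sigma$ on $V_n$ with that eigenvalue and size is a polynomial of total degree $\le d$ in the $X_i(\sigma)$ and $Y_i(\sigma)$.*

Every $\sigma\in\mathcal W_n$ with $n\ge g+r$ belongs to such a family: let $\sigma_0$ consist of its layers with fewer than $2d-1$ letters.

*Proof of Theorem 4.3.* Let $G=\langle\sigma\rangle$ be a finite cyclic group, and let $u$ be the prime-to-$p$ part of $|G|$. The Sylow $p$–subgroup $\langle\sigma^u\rangle$ breaks a cycle of valuation $j$ into cycles of length $p^j$. These are positive if $p$ is odd, and they have the original sign if $p=2$. Since $G$ is abelian, it follows that for each $p$–subgroup $Q$, all $Q$–orbits in a given layer are isomorphic.

If these orbits have $\ell$ letters, then a layer with at least $2d-1$ letters contains at least $(2d-1)/\ell\ge2\lfloor d/\ell\rfloor-1$ of them. So every cycle from a layer in $\Lambda$ is $d$–stable over every member $S$ of the family.

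Now (4.1) gives a polynomial valid on all members containing the cycles of $S$. The polynomials obtained from two members coincide, by the argument of Theorem 4.1 applied to finitely many variables at a time. ∎

### 4.3 The bounds are optimal

**Theorem 4.4 (Sharpness).** *The following hold in each of the types A, B/C and D, over every field.*

(a) *For all $0\le g<r$, there is a module $V$ presented in degrees $(g,r)$ such that no polynomial equals $\dim V_n$ for all $n\ge g+r-1$.*

(b) *For $p>0$ and all $d\ge1$, there is a module of degree $\le d$ for which Theorem 4.3 fails with $2d-2$ in place of $2d-1$, however large $n$ is required to be.*

*Proof of Theorem 4.4.* We begin with an observation. Suppose an FI–module $W$ is generated in degree $\le g$ and has nonzero torsion in some degree $n_0\ge2g$. Then $\dim W_n$ is not polynomial on $n\ge n_0$. Indeed, $W'=W/H^0_{\mathfrak m}(W)$ has $h(W')<2g$ by Theorem 2.1(c), so $\dim W'_n$ is polynomial for $n\ge2g$ by Lemma 2.3. This polynomial equals $\dim W_n$ for large $n$, but not for $n=n_0$.

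(a) In type A take $V=\operatorname{coker}\varphi_{g,r}$, and apply the observation and Lemma 3.3.

In the other types, pull $V$ back along the functor $\mathrm{FI}_{\mathcal W}\to\mathrm{FI}_A$ that forgets signs. The pullback of $M_A(\mathbf g)$ is obtained from $M_{\mathcal W}(\mathbf g)$ by identifying morphisms that differ only in signs. These relations are generated in degrees $g$ and $g+1\le r$. So the pullback of $V$ is still presented in degrees $(g,r)$.

(b) By the same pullback it suffices to treat type A. Let $V=\ker\varphi_{d-1,d}$, let $Q=\langle\sigma\rangle$ have order $p$, and let $S_0$ be a free $Q$–set of any size. If $O$ is a fixed point, then $\Phi=\varphi_{d-1,d}$. Define
$$W(I)=\operatorname{coker}\big(M_1(S_0\sqcup I)^Q\to M_0(S_0\sqcup I)^Q\big),$$
where $Q$ acts trivially on $I$. Sorting injections by the part of $I$ that they cover shows that the source and target are induced FI–modules. In particular their dimensions are polynomial for all $|I|\geq0$. The target is generated in degree $\le d-1$.

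By Lemma 3.4, $W$ has nonzero torsion in degree $2d-2$. By the observation, $\dim W(I)$ is not polynomial on $|I|\ge2d-2$, and hence neither is $\dim V(S_0\sqcup I)^Q$. This last dimension is the total number of Jordan blocks of $\sigma$. ∎

## 5 Some applications

### 5.1 Specht modules

For a partition $\lambda$ of $d$ and $n\ge2d$, put $\lambda[n]=(n-d,\lambda_1,\lambda_2,\dots)$.

**Corollary 5.1 (Specht modules).** *Over any field, the conclusions of Theorems 4.1 and 4.3 hold for the Specht modules $S^{\lambda[n]}$, with degree bound $d$, for all $n\ge2d$.*

*Proof of Corollary 5.1.* A tabloid of shape $\lambda[n]$ is determined by its rows below the first. The permutation modules on tabloids therefore form an induced FI–module of degree $d$. James's kernel intersection theorem [Jam, Corollary 17.18] describes $S^{\lambda[n]}$ as the common kernel of maps that move entries up one row. These maps commute with adding letters to the first row.

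So $S^{\lambda[n]}=V_n$ for $n\ge2d$, where $V$ is the kernel of a map between induced FI–modules of degree $\le d$. By (2.1) and Theorem 2.1(b), $h(V)<2d$. ∎

### 5.2 Diagonal coinvariant algebras

Let $S_n$ act diagonally on a polynomial ring over $k$ in several sets of $n$ variables. The diagonal coinvariant algebra is the quotient by the ideal generated by the invariants with zero constant term.

**Corollary 5.2 (Diagonal coinvariants).** *The conclusions of Theorems 4.1 and 4.3 hold for each multigraded piece of total degree $d\ge1$ of this algebra, with degree bound $d$, for all $n\ge2d-1$.*

*Proof of Corollary 5.2.* Bahran [Bah] shows that the duals of these pieces form an FI–module of degree $\le d$ and local degree $\le2d-2$. Apply Section 4 and dualize. ∎

Theorem 3.1 gives an exact criterion for coefficients in $kG$. Remark 3.5 leaves one case open for coefficients in $k$, the setting of both applications.

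**Problem 5.3.** For modules over $k$, determine when (3.1) holds if stability fails only at $Q$–orbits on which $Q$ acts nontrivially and which occur at most once in $S$.
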